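\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{specialcase}[thm]{Special case}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pl}{\mathbin{\square}}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

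\title[Plethysm products, levellings and monoid definitions]{Plethysm Products, Levellings and Monoid Definitions of Operad--like Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaufmann and Monaco showed that the structures corepresented by the plus construction of a unique factorization category are plethysm monoids. We extend the plus construction to every analytic monoidal structure on a category of modules, and compute its morphisms as connected components of posets of levelled operations. This gives a necessary and sufficient condition for a Feynman category to have a monoid definition. For commutative monoids and Feynman categories without constants, the condition is a factorization property of the Feynman category itself, and the product is unique.

There are monoid definitions which come from no unique factorization category. Nevertheless, we prove that cyclic operads, modular operads, props and wheeled properads are not the monoids for any analytic product. Non--unital cyclic operads turn out to be exactly the commutative monoids for a symmetric product of species.
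\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction}
Operads are the monoids for the substitution product of species \cite{Kelly,Joyal}, and there are similar products for dioperads \cite{Gan} and properads \cite{Vallette}. Kaufmann and Monaco gave a general explanation in terms of Feynman categories (FCs) \cite{KW}. To a prehereditary unique factorization category (UFC) $\M$ they attach a product $\diamond$. Their main theorem \cite[\S9.3]{KM} identifies the $\M^+$--ops with the non--unital $\diamond$--monoids, and its corollary identifies the ops of the unital plus construction $\M^{+,gcp}$ with the unital ones.

In \cite{KM,KMplus} this condition is also presented as necessary, with the consequence that cyclic and modular operads have no monoid definition. The converse established in \cite{KMplus} says that if the plus construction of a monoidal category is an FC, then that category is a prehereditary UFC. It starts from a plus construction, so it says nothing about products of any other origin.

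Here we let the product be arbitrary, asking only that it be built from tensor products and colimits. We determine which FCs have a monoid definition in this sense. The class is strictly larger than that of plus constructions of UFCs. Hence the negative statements about cyclic and modular operads need a different proof, which we supply.

\subsection{Results and constructions}

\subsubsection{Monoids}
Every plethysm product $P$, in the sense of Definition~\ref{def:plethysm}, has a plus construction $P^+$. This is an FC whose basic morphisms are the connected components of an explicit poset of levelled operations. The main result, Theorem~\ref{thm:main}, states that $P^+$ corepresents the $P$--monoids, and that a product realized in an FC $\F$ defines the $\F$--ops if and only if the levellings of each basic morphism form a nonempty connected poset. It also shows that no generality is lost: every monoidal structure on set--valued modules which preserves filtered colimits and wide quasi--pullbacks is covered.

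If $\F$ has no constants, Theorem~\ref{thm:systems} classifies its faithful monoid definitions purely in terms of $\F$. They correspond to systems of admissible ordered partitions, and no coherence data is involved.

\subsubsection{Commutative monoids}
For symmetric products no auxiliary choice remains. By Theorem~\ref{thm:symmetric}, an FC without constants has a commutative monoid definition if and only if it has \emph{unique contractions}, and the product is then unique. This also produces ordinary monoid definitions which do not come from a UFC, see Example~\ref{ex:magma}.

\subsubsection{Obstructions}
A monoid definition singles out a first input of each binary morphism, Proposition~\ref{prop:obstruction}. Under a mild grading hypothesis, so does a definition by non--unital monoids, Proposition~\ref{prop:semigroup}.

\subsection{Application to classical theory}
Table~\ref{table} lists the outcome for the standard theories, see Theorem~\ref{thm:table}. The three positive entries of the first column are versions of the known results quoted above. Perhaps the least expected entry is that cyclic operads are commutative monoids. For \emph{unital} cyclic and modular operads, Theorem~\ref{thm:unital} excludes every monoidal structure on the underlying modules, with no hypothesis on the product.

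\begin{table}[ht]
\begin{tabular}{lcc}
Structure (without operadic units) & Monoids & Commutative monoids\\ \hline
Operads & yes & yes\\
Dioperads & yes & yes\\
Properads & yes & no\\
Cyclic operads & no & yes\\
Modular operads & no & no\\
Props & no & no\\
Wheeled properads & no & no
\end{tabular}
\medskip
\caption{Existence of a definition by a plethysm product.}\label{table}
\end{table}

Two limits should be noted. The intrinsic criteria, Theorems~\ref{thm:systems} and~\ref{thm:symmetric}, assume that there are no constants, while Theorem~\ref{thm:main} does not. For non--unital monoids we prove an obstruction, but no analogue of the description by levellings.

\subsubsection{Connection to other work}
The calculus of species is due to Joyal \cite{Joyal}, and in the coloured form to \cite{FGHW,Fiore}. Free monoids for products which do not preserve coproducts were constructed from the powers of $I+X$ by Vallette \cite{ValletteFree} and Lack \cite{LackFree}, following Dubuc. Proposition~\ref{prop:free} starts from the same powers and computes the result one operation at a time.

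Other general sources of composition products are operadic categories \cite{LackOp} and double $\infty$--categories \cite{Haugseng}. The relation between UFCs and properads is discussed in \cite{BS}. Obradovi\'c \cite{Obradovic} describes cyclic operads as monoid--like objects for a product which is not itself a monoidal structure.

The description of coproducts of operads by alternating trees is well known, see e.g.\ \cite[\S3.2]{BD}. Having unique contractions is a freeness condition for a right module, of the kind which Dotsenko and Tamaroff \cite{DT} showed to govern Poincar\'e--Birkhoff--Witt theorems. At the level of generating functions, Taylor \cite{Taylor} obtained formal group laws by summing over proper colourings of hypergraphs. The products of Section~\ref{sec:symmetric} are categorical counterparts of these.

\section{Plethysm products}

In this section we make precise what a monoid definition is. Fix a small \emph{action category} $\A$. A \emph{target category} $\C$ is a cocomplete symmetric monoidal category whose product preserves colimits in each variable. A \emph{module} is a functor $\A\to\C$.

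\subsection{Species}

\begin{definition}
Let $J$ be a finite set of \emph{levels}. A \emph{$J$--levelled set} is a finite set $S$ with a colour $c_s\in\A$ for each $s\in S$ and a map $\ell:S\to J$. A morphism is a level preserving bijection $\sigma$ together with morphisms $c_s\to c_{\sigma(s)}$.

A \emph{species} $E$ in the variables $(X_j)_{j\in J}$ consists of sets $E(S,\ell;w)$, contravariant in $(S,\ell)$ and covariant in $w\in\A$. Their elements are \emph{operations} with inputs $S$, output $w$ and arity $|S|$. Operations of arity zero are \emph{constants}.
\end{definition}

A species acts on families of modules in any target category by
\begin{equation}\label{eq:analytic}
E((M_j)_j)(w)=\int^{(S,\ell)}E(S,\ell;w)\odot\bigotimes_{s\in S}M_{\ell(s)}(c_s),
\end{equation}
where $\odot$ is the copower. Functors of this form are called \emph{analytic}. The variable $X_j$ is the species whose operations are the morphisms of $\A$, with their single input on level $j$.

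Species are themselves modules, with values in presheaves on levelled sets under Day convolution. So \eqref{eq:analytic} defines a substitution $E((G_j)_j)$. It is associative and unital, and it corresponds to composition of analytic functors \cite{FGHW}. An operation of $E((G_j)_j)$ is represented by $(e;(g_u)_{u\in U})$, where $e\in E(U,\ell;w)$ and $g_u$ is an operation of $G_{\ell(u)}$ with output $c_u$. Its inputs are those of all the $g_u$. Representatives are identified by moving morphisms of levelled sets between $e$ and the $g_u$. We use three immediate consequences.

\begin{enumerate}
\item[(S1)] Substitution preserves surjections.
\item[(S2)] If $G_j=G'_j+G''_j$, then $E((G'_j)_j)$ is the summand of $E((G_j)_j)$ on which every $g_u$ belongs to $G'_{\ell(u)}$.
\item[(S3)] For $q:J'\to J$, the operations of $E((\sum_{q(i)=j}X_i)_j)$ at $(S,\ell';w)$ are the elements of $E(S,q\ell';w)$.
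\end{enumerate}

\begin{definition}\label{def:plethysm}
A \emph{plethysm product} $P$ consists of a species $X\pl Y$ in two variables, a species $I$ in no variables, and isomorphisms of species
\[
(X\pl Y)\pl Z\cong X\pl(Y\pl Z),\qquad I\pl X\cong X\cong X\pl I
\]
satisfying the pentagon and triangle axioms. It is \emph{symmetric} if it is equipped with an isomorphism $X\pl Y\cong Y\pl X$ satisfying the axioms of a symmetry.
\end{definition}

Such a product makes $\C^\A$ a (symmetric) monoidal category for every target category $\C$.

\begin{example}\label{ex:KM}
Let $\M$ be a prehereditary UFC and $\A$ its groupoid of basic morphisms. The product $\diamond$ of \cite{KM} and its constraints are built from tensor products and left Kan extensions. Evaluating them on the variables exhibits $\diamond$ as a plethysm product.
\end{example}

\begin{example}
The unit may be empty. For trivial $\A$, the product $X+Y+X\otimes Y$ has unit $\varnothing$, and its unital monoids are the non--unital associative algebras. Structures without operadic units will be unital monoids in the same way.
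\end{example}

\subsection{Feynman categories and monoid definitions}

Let $\F$ be an FC with groupoid of basic objects $\V$. Write $\F(S;w)$ for the set of basic morphisms $\bigotimes_{s\in S}c_s\to w$. These sets form a coloured operad whose invertible unary operations are the morphisms of $\V$. Its algebras are the $\F$--ops, and every coloured operad arises in this way \cite{KW,BKW}. We denote the operad by $\F$ as well.

An \emph{action category for $\F$} is a category $\A\supseteq\V$ of unary basic morphisms. The standard choice is $\A=\V$. Then $\F$ is a species in one variable, and $\F(M)$ is the free $\F$--op on a module $M$. Put $\F_J=\F(\sum_{j\in J}X_j)$. By (S3), its operations are the pairs $(f,\ell)$ of a basic morphism and a map from its inputs to $J$.

\begin{definition}
A \emph{realization} of $P$ in $\F$ is a pair of maps of species
\[
\theta:X\pl Y\to\F(X+Y),\qquad \theta:I\to\F(\varnothing)
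\]
such that, for every $\F$--op $\Oo$ in every target category, the induced maps $\Oo\pl\Oo\to\Oo$ and $I\to\Oo$ form a monoid. It is a \emph{monoid definition} of $\F$ over $\A$ if the resulting functor from $\F$--ops to monoids in $\C^\A$ is an isomorphism of categories for every $\C$.

\emph{Commutative} monoid definitions are defined in the same way using a symmetric product. \emph{Non--unital} monoid definitions are defined by omitting the second map.
\end{definition}

Applying $\theta$ to each factor and composing in $\F$ maps any iterated product of variables and units to $\F_J$. We write $\theta$ for these maps too.

\begin{const}\label{const:Q}
Let $\Q$ be the coloured operad generated by the morphisms of $\A$, the elements of $I$ and the operations of $X\pl Y$, with the following relations.
\begin{enumerate}
\item Composition with morphisms of $\A$ and relabelling of inputs agree with the given functorialities, and the identities of $\A$ are identities.
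\item The composite of generators given by an operation of $(X\pl Y)\pl Z$ equals the one given by its image in $X\pl(Y\pl Z)$.
\item The composite given by an operation of $I\pl X$ or $X\pl I$ equals its image in $X$.
\end{enumerate}
For symmetric $P$, define $\Q^c$ by also identifying each operation of $X\pl Y$ with its image under the symmetry. Define $\Q^{nu}$ by omitting $I$ and (3).
\end{const}

\begin{lemma}\label{lem:Q}
The $\Q$--algebras are the $P$--monoids. Realizations are the operad maps $\Q\to\F$ which are the identity on $\A$, and monoid definitions are the isomorphisms among them. The same holds for $\Q^c$ and $\Q^{nu}$.
\end{lemma}
\begin{proof}
By \eqref{eq:analytic}, an action of the generators satisfying (1) is a module $M$ with maps $M\pl M\to M$ and $I\to M$. Relations (2) and (3) are the monoid axioms. Given a realization, the monoid axioms for the $\F$--op $\F(X+Y+Z)$ show that these relations hold in $\F$. If restriction along $\Q\to\F$ is an isomorphism of categories for all $\C$, then the free algebras on the module $X$ agree. These are the species $\Q$ and $\F$. The converses are clear, and the variants are proved in the same way.
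\end{proof}

\subsection{Monoid definitions in sets}

Over a groupoid, the maps $\theta$ and the uniformity in $\C$ are automatic. We use two results of Fiore \cite{Fiore} on functors between presheaf categories over small groupoids. First, such a functor is analytic if and only if it preserves filtered colimits and wide quasi--pullbacks. Here a quasi--pullback is a cone whose comparison map to the pullback is an epimorphism. Second, every quasi--cartesian natural transformation between analytic functors, in particular every natural isomorphism, comes from a unique map of species.

\begin{prop}\label{prop:sets}
Suppose $\Set^\V$ has a monoidal structure whose product $\Set^\V\times\Set^\V\to\Set^\V$ preserves filtered colimits and wide quasi--pullbacks. Suppose its category of monoids is isomorphic over $\Set^\V$ to the category of $\F$--ops. Then this structure comes from a monoid definition of $\F$ over $\V$. The same holds for commutative and for non--unital monoids.
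\end{prop}
\begin{proof}
The product is given by a species, and the constraints by isomorphisms of species. These are coherent by uniqueness, so we have a plethysm product. The isomorphism of categories over $\Set^\V$ gives an isomorphism of the monads $\Q(-)$ and $\F(-)$. It comes from an isomorphism of species, which respects unit and multiplication by uniqueness again. This is an isomorphism of operads under $\V$, and Lemma~\ref{lem:Q} applies.
\end{proof}

\section{The plus construction of a plethysm product}

A presentation does not tell us what the operations of $\Q$ are. In this section we compute them and deduce the main theorem. Sets of levels are now totally ordered, maps between them are order preserving, and $J+K$ is the ordinal sum. We suppress associativity constraints.

\subsection{Levelled operations}

For $J=\{j_1<\dots<j_n\}$ put
\[
\Phi_J=(I+X_{j_1})\pl\cdots\pl(I+X_{j_n}),\qquad \Phi_\varnothing=I.
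\]
There is a map $\iota_J:I+\sum_{j\in J}X_j\to\Phi_J$. On $X_j$ it is $X_j\cong I\pl\cdots\pl X_j\pl\cdots\pl I\to\Phi_J$, and on $I$ it is $I\cong I\pl\cdots\pl I\to\Phi_J$. For $q:J'\to J$, let $r_q$ be the $\pl$--product of the maps $\iota_{q^{-1}(j)}$. By (S3) it consists of maps
\[
r_q:\Phi_J(S,q\ell';w)\to\Phi_{J'}(S,\ell';w).
\]

\begin{lemma}\label{lem:r}
We have $r_{q+q'}=r_q\pl r_{q'}$, and $r_{qq'}=r_{q'}r_q$ for composable maps. If $q$ is injective, then $r_q$ is bijective.
\end{lemma}
\begin{proof}
The first identity holds by definition. It reduces the second to the case where $J$ is a point. There, on each summand, both sides insert copies of $I$ by unit constraints, so they agree by coherence. Finally, $\iota_K$ is an isomorphism for $|K|\le1$.
\end{proof}

\begin{definition}
A \emph{levelled operation} is a triple $(J,\ell,e)$ with $e\in\Phi_J(S,\ell;w)$. If $\ell=q\ell'$, then $(J',\ell',r_q e)$ is a \emph{refinement} of it along $q$. Let $P^+(S;w)$ be the set of levelled operations modulo the equivalence relation generated by refinement. These sets form a species $P^+$ in one variable, the \emph{plus construction} of $P$.
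\end{definition}

Call a levelled operation \emph{normal} if $\ell$ is surjective. In this case $(J,\ell)$ is an ordered partition $\pi=(S_1|\cdots|S_n)$ of $S$, and we write $e\in\Phi(\pi;w)$. By Lemma~\ref{lem:r}, empty levels can be added or deleted in a unique way, compatibly with refinement. Therefore
\begin{equation}\label{eq:colim}
P^+(S;w)=\colim_\pi\Phi(\pi;w),
\end{equation}
where the ordered partitions $\pi$ are ordered by splitting blocks into consecutive blocks. In other words, $P^+(S;w)$ is the set of components of the poset of normal levelled operations.

\subsection{Multiplication}

Let $W_J=\Phi_J(X,\dots,X)$, the $J$--th power of $I+X$. Its operations are the levelled operations with set of levels $J$, so there is a map $\kappa_J:W_J\to P^+$. Any finite set of operations of $P^+$ lies in the image of a single $\kappa_J$.

An operation of $W_J\pl W_K$ involves several operations of $W_J$, all sharing the same levels. The point of the next lemma is that they can nevertheless be refined independently.

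\begin{lemma}\label{lem:mult}
There is a unique map $m:P^+\pl P^+\to P^+$ with $m\circ(\kappa_J\pl\kappa_K)=\kappa_{J+K}$ for all $J,K$. It makes $P^+$ a monoid with unit $\kappa_\varnothing$.
\end{lemma}
\begin{proof}
Represent an operation of $P^+\pl P^+$ by $(p;(t_u)_{u\in U})$, where $U=U_1\sqcup U_2$ are the inputs of $p$ sorted by level. Choose a normal representative $a_u$ of each $t_u$, with set of levels $J_u$. Choose also a \emph{placement}, meaning injections $J_u\to J$ for $u\in U_1$ and $J_u\to K$ for $u\in U_2$. After adding empty levels, $(p;(a_u))$ is an operation of $W_J\pl W_K=W_{J+K}$. Let $z$ be its class in $P^+$.

We show that $z$ does not depend on the choices made for $U_1$. The case of $U_2$ is the same. The identity $r_{q+\id}=r_q\pl\id$ gives the following.
\begin{enumerate}
\item[$(*)$] If every $a_u$ with $u\in U_1$, viewed in $W_J$, is replaced by a refinement along one and the same $q:J'\to J$, then $(p;(a_u))$ is replaced by a refinement along $q+\id_K$. So $z$ does not change.
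\end{enumerate}

\emph{Step 1: the placement.} Call a placement a shuffle if $\coprod_{u\in U_1}J_u\to J$ is bijective. Given any placement, order $\coprod J_u$ by the image in $J$, breaking ties arbitrarily. This is a shuffle. By Lemma~\ref{lem:r}, the $a_u$ so placed are refinements of the original ones along $\coprod J_u\to J$. By $(*)$, the shuffle gives the same $z$.

Any two shuffles are related by exchanges of two adjacent levels belonging to different $u$. The shuffles before and after an exchange both arise by breaking the tie in the placement which identifies these two levels. Hence all placements give the same $z$.

\emph{Step 2: the representatives.} By \eqref{eq:colim} it suffices to replace one $a_v$ by a normal refinement along some $q_v:J'_v\to J_v$. By Step 1 we may take $J$ to be an ordinal sum of the $J_u$. Now apply $(*)$ with $q=\id+q_v+\id$.

The identifications between the tuples $(p;(t_u))$ lift to representatives, where they hold in $W_J\pl W_K$. So $m$ is well defined, and it is a map of species for the same reason. The products of the maps $\kappa_J$ are jointly surjective onto each power of $P^+$. This gives uniqueness. It also reduces the monoid axioms to the fact that ordinal sum is associative with unit $\varnothing$.
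\end{proof}

\begin{prop}\label{prop:free}
Composing the generators which occur in a levelled operation gives an isomorphism of species $P^+\cong\Q$.
\end{prop}
\begin{proof}
The species $\Q$ is the free monoid on $X$. Let $y:I+X\to\Q$ be given by its unit and its generator, and let $\mu_J$ be its $J$--fold multiplication. The composite in question is $\epsilon_J=\mu_J\circ y^{\pl J}:W_J\to\Q$.

By the unit laws, $\iota_K$ followed by $\epsilon_K$ is the unit on $I$ and the generator on each $X_k$. By associativity, $\epsilon_{J'}$ can be computed by first multiplying within the fibres of $q:J'\to J$. Hence $\epsilon_{J'}(r_qe)=\epsilon_J(e)$, and we obtain $\epsilon:P^+\to\Q$. It is a monoid map, as one sees by composing with the maps $\kappa_J\pl\kappa_K$.

Let $\phi:\Q\to P^+$ be the monoid map extending $X\to W_{\{1\}}\to P^+$. Then $\epsilon\phi$ fixes $X$, so it is the identity. Conversely $\phi y=\kappa_{\{1\}}$, so $\phi\epsilon_J$ is the $J$--fold product of $\kappa_{\{1\}}$ in $P^+$. By Lemma~\ref{lem:mult} this is $\kappa_J$. Thus $\phi\epsilon$ is the identity.
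\end{proof}

\subsection{The criterion}

We use Proposition~\ref{prop:free} to regard $P^+$ as an operad, and hence as an FC.

\begin{definition}
Given a realization $\theta$ of $P$ in $\F$, a \emph{levelling} of a basic morphism $f$ is a normal levelled operation $e$ whose image $\theta(e)$ has underlying morphism $f$. The levellings form a poset $\Lev(f)$ under refinement.
\end{definition}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every plethysm product $P$, the $P^+$--ops in any target category are the $P$--monoids. The constants of $P^+$ are the elements of $I$, and its unary basic morphisms are the morphisms of $\A$.
\item A realization of $P$ in a Feynman category $\F$ is a monoid definition if and only if $\Lev(f)$ is nonempty and connected for every basic morphism $f$.
\item For a Feynman category $\F$ the following are equivalent.
\begin{enumerate}
\item The $\F$--ops in $\Set$ are, over $\Set^\V$, the monoids for some monoidal structure whose product preserves filtered colimits and wide quasi--pullbacks.
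\item $\F$ has a monoid definition over $\V$.
\item $\F\cong P^+$ under $\V$ for some plethysm product $P$ over $\V$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
The first claim of (1) follows from Lemma~\ref{lem:Q} and Proposition~\ref{prop:free}. For the second, a set with at most one element has a single ordered partition. So \eqref{eq:colim} gives $\Phi_\varnothing=I$ in arity zero, and the unary part of $I+X$ in arity one.

The map $P^+\cong\Q\to\F$ sends the class of $e$ to the morphism underlying $\theta(e)$. By \eqref{eq:colim}, its fibre over $f$ is the set of components of $\Lev(f)$. This proves (2).

In (3), Proposition~\ref{prop:sets} gives (a)$\Rightarrow$(b), and the converse holds by Fiore's characterization of analytic functors. Finally, (b) and (c) are equivalent by Lemma~\ref{lem:Q} and Proposition~\ref{prop:free}.
\end{proof}

\begin{example}
For the product $\diamond$ of Example~\ref{ex:KM}, the unital form of the theorem of Kaufmann and Monaco says that $\M^{+,gcp}$ corepresents the $\diamond$--monoids. So their unital plus construction is the case $P=\diamond$ of ours.
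\end{example}

\subsection{Levelling systems}

Suppose $\F$ has no constants. Then every realization has $I=\varnothing$, so $\Phi_J$ is the product of the variables. Call a monoid definition \emph{faithful} if all the maps $\theta:\Phi_J\to\F_J$ are injective. These definitions can be read off from $\F$.

\begin{definition}
Suppose that for each basic morphism $f$ some ordered partitions of its inputs are declared \emph{admissible}, and that admissibility is preserved by relabelling and by composition with $\A$. Let $L_J\subseteq\F_J$ be the subspecies of pairs $(f,\ell)$ such that the nonempty fibres of $\ell$ form an admissible partition. This is a \emph{levelling system} if:
\begin{enumerate}
\item[(L1)] The partition with one block is admissible for $f$ if and only if $f$ is in $\A$.
\item[(L2)] For every $q:J'\to J$, composition in $\F$ gives a bijection $L_J((L_{q^{-1}(j)})_j)\to L_{J'}$.
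\item[(L3)] The admissible partitions of each $f$ form a nonempty connected poset.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:systems}
For a Feynman category without constants, isomorphism classes of faithful monoid definitions correspond bijectively to levelling systems.
\end{thm}
\begin{proof}
Given a faithful monoid definition, declare $\pi$ admissible for $f$ if it carries a levelling of $f$. Then $\theta$ identifies $\Phi_J$ with $L_J$. Condition (L1) says that $\Phi_{\{1\}}=X$. Condition (L2) is the associativity isomorphism, which commutes with $\theta$. By injectivity, $\Lev(f)$ is the poset of admissible partitions, so (L3) follows from Theorem~\ref{thm:main}(2).

Given a levelling system, put $X\pl Y=L_{\{1<2\}}$ and $I=L_\varnothing=\varnothing$, and let $\theta$ be the inclusion. By (L1), (L2) and induction, composition maps every bracketing of the variables $(X_j)_{j\in J}$, with any units inserted, bijectively onto $L_J$. Define the constraints as the unique isomorphisms commuting with these bijections. The pentagon and the triangle consist of maps commuting with injections into some $\F_J$, so they commute. The relations of Construction~\ref{const:Q} hold by definition, so $\theta$ is a realization. Again $\Lev(f)$ is the poset of admissible partitions, and Theorem~\ref{thm:main}(2) shows that we have a faithful monoid definition.

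The two constructions are inverse, because the constraints of a faithful definition are determined by commuting with $\theta$.
\end{proof}

\section{Symmetric plethysm products}\label{sec:symmetric}

Throughout this section $\F$ has no constants. We show that there is only one candidate for a symmetric product, and determine when it works.

\subsection{Reduced operations}

\begin{definition}
An operation $(f,\ell)$ of $\F_J$ is \emph{reduced} if $f$ cannot be written as $g\circ_u h$, where $h$ has arity at least two and all its inputs lie on one level. Let $R_J$ denote the reduced operations, and put $R=R_{\{1,2\}}$. We say that $\F$ has \emph{unique contractions} over $\A$ if:
\begin{enumerate}
\item[(C1)] Every unary basic morphism is in $\A$.
\item[(C2)] $R$ is a subspecies of $\F(X+Y)$. This is automatic if $\A$ is a groupoid.
\item[(C3)] Composition $R(\F(X),\F(Y))\to\F(X+Y)$ is bijective.
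\end{enumerate}
\end{definition}

Thus (C3) says that, however the inputs of $f$ are divided into two parts, there is a unique way to compose as far as possible within the parts.

\begin{lemma}\label{lem:basis}
Assume \textup{(C1)}. Let $\theta:E\to\F_J$ be a map of species such that the map $\hat\theta:E((\F(X_j))_j)\to\F_J$ given by composition is bijective. Then $\theta$ is injective with image $R_J$.
\end{lemma}
\begin{proof}
We have $\F=X+\F_{\ge2}$, where the second summand consists of the operations of arity at least two. By (S2), $E$ is the summand of $E((\F(X_j))_j)$ on which all substituted operations are unary, and $\theta$ is the restriction of $\hat\theta$. So $\theta$ is injective. The complementary summand maps to operations which are not reduced.

Conversely, let $f=g\circ_uh$ be a factorization showing that $(f,\ell)$ is not reduced. Give $u$ the level of the inputs of $h$, and write $g=\hat\theta(e;(g_v))$. Replace the operation $g_v$ having $u$ as an input by $g_v\circ_uh$, which has arity at least two. This gives a preimage of $(f,\ell)$ in the complementary summand. As $\hat\theta$ is injective, $(f,\ell)$ is not in the image of $\theta$.
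\end{proof}

\begin{lemma}\label{lem:coproduct}
Let $P$ be symmetric with $I=\varnothing$. Then $\Q^c$ has no constants, and its unary operations are the morphisms of $\A$. Composition gives bijections
\begin{gather}
\Phi_J((\Q^c(X_j))_j)\to\Q^c\Bigl(\sum_{j\in J}X_j\Bigr),\label{eq:coprod}\\
\Phi(s_1|\cdots|s_n;w)\to\Q^c(\{s_1,\dots,s_n\};w).\label{eq:linear}
\end{gather}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}(1), the first claim holds for $\Q$. A unary operation of $X\pl Y$ lies in $X\pl\varnothing$ or $\varnothing\pl Y$. The symmetry is compatible with the unit constraints, so the additional relations of $\Q^c$ are trivial in arity one. Since there are no constants, the relations of higher arity have no consequences in arity one.

In any symmetric monoidal category, the monoidal product of commutative monoids is their coproduct. The free functor preserves coproducts, which gives \eqref{eq:coprod}. Now restrict \eqref{eq:coprod} to operations with exactly one input on each level. All the substituted operations are then unary, and we get \eqref{eq:linear}.
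\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:symmetric}
A Feynman category without constants has a commutative monoid definition over $\A$ if and only if it has unique contractions over $\A$. The definition is then unique up to unique isomorphism compatible with $\theta$. Its product is $R$ and its unit is $\varnothing$.
\end{thm}
\begin{proof}
Suppose a commutative monoid definition is given, so that $\Q^c\cong\F$. Since $I$ maps to $\F(\varnothing)$, it is empty. Lemma~\ref{lem:coproduct} gives (C1). By \eqref{eq:coprod} and Lemma~\ref{lem:basis}, $\theta$ identifies each $\Phi_J$ with $R_J$. For two levels this gives (C2) and (C3). All constraints commute with these injections, so they are determined as well. This proves necessity and uniqueness.

Now suppose that $\F$ has unique contractions. Put $X\pl Y=R$ and $I=\varnothing$, and let $\theta$ be the inclusion. Let $E$ be any bracketing of the variables $(X_j)_{j\in J}$, in any order and with any units inserted. We claim that $\hat\theta:E((\F(X_j))_j)\to\F_J$ is bijective. This is clear for a variable, and for the unit because $\F(\varnothing)=\varnothing$. If $E=R(E_1,E_2)$ with $J=J_1\sqcup J_2$, then $\hat\theta$ is the composite
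\[
R\bigl(E_1((\F(X_j))_{j\in J_1}),\,E_2((\F(X_j))_{j\in J_2})\bigr)\longrightarrow R(\F_{J_1},\F_{J_2})\longrightarrow\F_J.
\]
The first map is bijective by induction. The second is (C3) evaluated on two sums of variables.

By Lemma~\ref{lem:basis}, $\theta$ identifies $E$ with $R_J$, which depends on neither the bracketing nor the order. This defines associativity, unit and symmetry constraints. They are coherent, since they commute with injections into $\F_J$. The relations of $\Q^c$ hold by construction, so we have an operad map $\Q^c\to\F$.

Let $S=\{s_1,\dots,s_n\}$. The composite
\[
\Phi(s_1|\cdots|s_n;w)\to\Q^c(S;w)\to\F(S;w)
\]
is injective, and its image consists of the operations which are reduced when each input has its own level. Every operation has this property. The first map is the bijection \eqref{eq:linear}, so the second is bijective as well.
\end{proof}

\subsection{Monoid definitions which do not come from a UFC}

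\begin{cor}\label{cor:nobinary}
If $\F$ has unique contractions and no binary basic morphisms, then $R$ also gives an ordinary monoid definition of $\F$.
\end{cor}
\begin{proof}
The poset $\Lev(f)$ consists of the ordered partitions for which $f$ is reduced. It contains all those with blocks of size at most two. Every element refines to a total order, and two total orders differing by an adjacent transposition refine a common element. Apply Theorem~\ref{thm:main}(2).
\end{proof}

\begin{example}\label{ex:magma}
Let $\F$ have one colour and be freely generated by an operation of arity $n\ge3$. Its basic morphisms are planar $n$--ary trees with labelled leaves. Such a tree is reduced if no vertex has all the leaves above it on one level. Every tree factors uniquely as in (C3), by cutting off the maximal full subtrees whose leaves lie on one level.

So there is a monoidal structure on $\Set$, with $M\pl N$ the set of reduced trees with leaves labelled by $M\sqcup N$, whose monoids are the sets with an $n$--ary operation. This $\F$ is not the plus construction of a prehereditary UFC, unital or not. Indeed, a nontrivial such plus construction has a binary basic morphism, namely the one which composes the identity of a basic object with itself.
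\end{example}

\section{Obstructions}

We now extract conditions in arities one and two. They hold for every choice of action category.

\subsection{Unital monoids}

\begin{definition}
A binary basic morphism $f\in\F(c,c;w)$ has a \emph{flip} if exchanging its two inputs gives $\sigma\circ f$ for some $\sigma\in\Aut(w)$.
\end{definition}

\begin{prop}\label{prop:obstruction}
Suppose $\F$ has a monoid definition over $\A$. Then every unary basic morphism is in $\A$. Moreover, one can choose a first input of each binary basic morphism, compatibly with relabelling and with composition with $\A$. In particular, no basic morphism has a flip.
\end{prop}
\begin{proof}
The first claim is part of Theorem~\ref{thm:main}(1). The species $I+X$ has no binary operations, so the partition of $\{x,y\}$ with one block contributes nothing to \eqref{eq:colim}. Hence
\begin{equation}\label{eq:binary}
\F(\{x,y\};w)\cong\Phi(x|y;w)\sqcup\Phi(y|x;w).
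\end{equation}
Composition with $\A$ preserves the two summands, and exchanging the inputs swaps them.
\end{proof}

\subsection{Non--unital monoids}

The main theorem of \cite{KM} is stated for non--unital monoids, so we treat these too.

\begin{prop}\label{prop:semigroup}
Let $\F$ have no constants. Suppose that its unary basic morphisms have a degree in $\mathbb N$ which is additive under composition, and that those of degree zero are in $\A$. If $\F$ has a non--unital monoid definition over $\A$, then the conclusions of Proposition~\ref{prop:obstruction} hold.
\end{prop}
\begin{proof}
Identify $\F$ with $\Q^{nu}$. An element of $\varnothing\pl\varnothing$ would be a constant, so $\varnothing\pl\varnothing=\varnothing$. Put $D=X\pl\varnothing$. The associator restricts to an isomorphism $D(D)\cong D$.

In each defining relation of $\Q^{nu}$, either both sides contain a generator from $X\pl Y$ or neither does. So a unary operation of $D$ is never identified with a morphism of $\A$, and it has positive degree. By $D(D)\cong D$ and relation (2), each unary operation of $D$ is in $\F$ a composite of two such operations. Considering one of least degree, we see that there are none. If $D$ were nonempty with least arity $n\ge2$, then all operations of $D(D)$ would have arity at least $n^2>n$. Hence $D=\varnothing$. Likewise $\varnothing\pl Y=\varnothing$.

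Thus every generator from $X\pl Y$ has inputs on both levels, and every relation of type (2) has arity at least three. It follows that the unary operations are those of $\A$, and that the binary ones are the binary generators. For these, take the input on the first level as the first input.
\end{proof}

\begin{rmk}\label{rmk:linear}
One may also allow species whose coefficients are vector spaces over a field $k$, and ask for an isomorphism of linear operads $\Q\cong k\F$ under $\A$. Let $\F$ have no constants. Then the initial monoid $I$ is zero, and relation (3) identifies the generators which use only one level with linear combinations of morphisms of $\A$. A relation (2) of arity at most two misses one of the three levels, so it is trivial by coherence. Hence \eqref{eq:binary} holds with a direct sum.

It follows that the coinvariants of $k\F(c,c;w)$ under $\Aut(c)\times\Aut(c)\times\Aut(w)$ are a sum of two isomorphic spaces. So there is no such linear monoid definition if this group has exactly one orbit on some $\F(c,c;w)$.
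\end{rmk}

\section{The classical theories}

\subsection{Feynman categories of graphs}

We recall the standard examples from \cite{KW}. The basic objects are corollas. A basic morphism is an isomorphism class of graphs with nonempty vertex set $S$, with the flags at each $s$ identified with $c_s$ and the legs identified with $w$. Composition is insertion of graphs into vertices.

Operads use rooted trees, dioperads directed trees, and cyclic operads undirected trees. Props use directed graphs without directed cycles, and properads use the connected ones among these. Wheeled properads use all connected directed graphs. Modular operads use connected genus--marked graphs, which may be required to be stable. None of these FCs has constants.

\begin{specialcase}[\bf Levellings of directed graphs]\label{sc:directed}
For operads, dioperads and properads, call an ordered partition of the vertices admissible if every edge leads to a strictly later block. A connected graph without edges is a corolla, which gives (L1).

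For (L2), take an admissible $\ell':S\to J'$ and a map $q:J'\to J$. Contract the connected components of the subgraphs spanned by the fibres of $q\ell'$. The components are admissibly levelled. All edges of the quotient strictly increase the level in $J$, so the quotient has no directed cycle and is admissibly levelled too. If the graph is a (rooted) tree, so are all these pieces. Conversely, an insertion of admissibly levelled graphs is admissibly levelled. Its inner graphs are exactly the components above, since they are connected and the outer graph has no edge within a level. The only remaining choice is the labelling of the intermediate corollas, which substitution divides out.

For (L3), every admissible partition refines to a total order compatible with the edges, and such orders exist. Any two of them are related by transpositions of consecutive vertices not joined by an edge. The orders before and after such a transposition refine a common admissible partition.
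\end{specialcase}

\begin{specialcase}[\bf Contractions of trees]\label{sc:trees}
For operads, dioperads and cyclic operads, any edge can be contracted. So a levelled tree is reduced if and only if no edge joins two vertices of the same level. Contracting the components of each level, as above, proves (C3).

For cyclic operads the product is
\begin{equation}\label{eq:cyclic}
(M\pl N)(w)=\coprod_{[\tau]}\Bigl(\bigotimes_{v\text{ black}}M(v)\otimes\bigotimes_{v\text{ white}}N(v)\Bigr)_{\Aut(\tau)}.
\end{equation}
Here $\tau$ runs over the trees with legs $w$ in which every edge joins a black and a white vertex. Isomorphisms preserve colours and fix the legs, and a vertex stands for its set of flags. The symmetry exchanges the two colours.
\end{specialcase}

\begin{specialcase}[\bf Failure of unique contractions]\label{sc:failure}
For properads and props, take the graph with edges
\[
x_1\to x_2\to x_3,\qquad x_1\to y\to x_3,
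\]
with the $x_i$ on the first level and $y$ on the second. One can contract either $\{x_1,x_2\}$ or $\{x_2,x_3\}$. Both quotients are reduced, since a further contraction within the first level would create a directed cycle through $y$. So (C3) fails.

For modular operads, (C1) forces $\A$ to contain the self--gluings. Take a path with vertices $x,y,x'$ in this order, with $x,x'$ on the first level and $y$ on the second. It is reduced. Gluing a leg at $x$ to a leg at $x'$ gives a graph which is not reduced, so (C2) fails. For wheeled properads use $x\to y\to x'$ and glue an output of $x'$ to an input of $x$.
\end{specialcase}

\begin{specialcase}[\bf Flips]\label{sc:flips}
For cyclic and modular operads, glue two copies of a corolla with three flags (and genus zero) along the same flag. For props, take the disjoint union of two corollas with one input and one output. For wheeled properads, join these two corollas into a directed cycle. Each of these morphisms has a flip. In each case the set $\F(c,c;w)$ containing it is a single orbit of $\Aut(c)\times\Aut(c)\times\Aut(w)$.
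\end{specialcase}

\begin{thm}\label{thm:table}
The positive entries of Table~\ref{table} hold over $\V$, and the negative entries hold over every action category. In particular:
\begin{enumerate}
\item In every target category, non--unital cyclic operads are the commutative monoids for \eqref{eq:cyclic}. This is their only commutative monoid definition.
\item Cyclic operads, modular operads, props and wheeled properads have no monoid definition, no non--unital monoid definition, and no linear monoid definition over any field.
\end{enumerate}
\end{thm}
\begin{proof}
The positive entries of the first column follow from Special case~\ref{sc:directed} and Theorem~\ref{thm:systems}. The second column and (1) follow from Special cases~\ref{sc:trees} and~\ref{sc:failure} and Theorem~\ref{thm:symmetric}. For (2), combine Special case~\ref{sc:flips} with Propositions~\ref{prop:obstruction} and~\ref{prop:semigroup} and Remark~\ref{rmk:linear}. The degree of a unary morphism is its number of loops.
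\end{proof}

\subsection{Operadic units}

A \emph{unital} cyclic operad has an element $1\in\Oo(\{a,b\})$ which is fixed by the transposition and neutral for composition. For modular operads, now without the stability condition, this element has genus zero. In the presence of units, no assumption on the product is needed.

\begin{thm}\label{thm:unital}
There is no monoidal structure on $\Set^\V$ whose category of monoids is isomorphic over $\Set^\V$ to the category of unital cyclic operads. Nor is there a symmetric one with this property for commutative monoids. The same holds for unital modular operads.
\end{thm}
\begin{proof}
Suppose there is such a structure. Its unit $I$ underlies the initial (commutative) monoid, hence the initial unital cyclic operad. So $I$ is a point on each set with two elements and is empty otherwise. Thus $\mathrm{Hom}(I,\Oo)$ is the set of elements of $\Oo(\{a,b\})$ fixed by the transposition.

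For a monoid $\Oo$, the set $\mathrm{Hom}(I,\Oo)$ has the convolution product
\[
x\cdot y:\quad I\cong I\pl I\xrightarrow{\,x\pl y\,}\Oo\pl\Oo\longrightarrow\Oo.
\]
It is natural in $\Oo$. Its neutral element is the map from the initial monoid, that is, the operadic unit $1$.

Let $\Oo$ be concentrated on sets with two elements, with $\Oo(\{a,b\})$ the set of words in two letters $x,y$, read from $a$ to $b$. Composition is concatenation, and the transposition reverses words. Then $\mathrm{Hom}(I,\Oo)$ is the set of palindromes, so $x\cdot y$ is a palindrome. Erasing the letter $y$ is an endomorphism of $\Oo$, and by naturality it sends $x\cdot y$ to $x\cdot1=x$. Likewise, erasing $x$ sends it to $y$. So $x\cdot y$ is one of the words $xy$ and $yx$. Neither is a palindrome.

In the modular case, $I$ has one further element, the self--gluing of the unit, which has genus one and no legs. Place the words in genus zero and give $\Oo$ a single element of genus one without legs. Then $\mathrm{Hom}(I,\Oo)$ is again the set of palindromes, and the same argument applies.
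\end{proof}

\end{document}
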